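\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Debarre--Fahlaoui curves and radicals]
{Debarre--Fahlaoui curves and uniformization by radicals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirola and Schlesinger showed that the general member $Z$ of a family of
genus seven curves found by Debarre and Fahlaoui has no map to $\PP^1$ with
solvable Galois group, although a finite covering of $Z$ has one. We give a
short and self-contained proof. A single elliptic family of divisors of degree
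four on $Z$ produces the covering, shows that $Z$ has nine moduli and, by a
parity argument, detects all pencils of degree at most four.
\end{abstract}

\maketitle

\section{Introduction}

In 1926 Zariski \cite{zariski} answered a question of Enriques by showing that
a general complex curve of genus at least $7$ is not a covering of $\PP^1$ with
solvable Galois group. Curves that are such coverings are called
\emph{rationally uniformized by radicals}, and curves dominated by one of these
are called \emph{algebraically uniformized by radicals}. Zariski asked whether
every curve has the second property, and thought it unlikely.

Pirola and Schlesinger \cite{ps} were the first to separate the two properties.
They used curves $Z$ of genus $7$ on the symmetric square of an elliptic curve
$E$, which Debarre and Fahlaoui \cite{df} had introduced to answer a question
of Abramovich and Harris \cite{ah}. The theorem of \cite{ps} is that the
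general such $Z$ has the second property and lacks the first. An example of
genus $9$ was later found by Pirola, Rizzi and Schlesinger \cite{prs}.

The proof in \cite{ps} compares a count of branch points with the number of
moduli of $Z$, which is computed by deformation theory. It also quotes two
substantial facts about the general $Z$: the quotient of its Jacobian by $E$ is
simple, and it has no map of degree $\leq 4$ to $\PP^1$. In \cite{prs} the
second fact is singled out as the key step of \cite{df}, and its analogue in
genus $9$ is the hard part of that paper.

Here we prove the same theorem taking from \cite{df} only the definition of
$Z$. We work with the natural divisors $D_p$ of degree $4$ on $Z$, indexed by
$p \in E$. The embedding of $Z$ can be read off from them, so no deformation
theory is needed (Proposition~\ref{moduli}). The key step reduces to the remark
that a vector bundle of odd degree on $E$ is not trivial
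(Lemma~\ref{odd} and Proposition~\ref{rational}). These two arguments are the
contribution of this note. We also do without the simplicity of the quotient of
the Jacobian: the Picard--Lefschetz formula shows directly that a nontrivial
map onto an irrational curve has degree divisible by $5$
(Proposition~\ref{irrational}).

The other ideas are borrowed. Section~\ref{count} condenses Zariski's argument
and the refinement in degree $8$ found in \cite{ps}. The use of vanishing
cycles is Lefschetz's; for stronger results on Jacobians of hyperplane sections
see Ciliberto and van der Geer \cite{cg}, whose theorem is applied to coverings
in \cite{prs}. The computation of $h^0(D_p)$ has a counterpart in \cite{prs},
and the plane models in Proposition~\ref{rational} are studied by Kadets and
Vogt \cite{kv}.

\vspace{.2in}
\noindent {\bf Notation and terminology.}
The ground field is $\mathbb{C}$. A \emph{covering} is a nonconstant map of
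smooth connected projective curves. It is \emph{solvable} if its Galois
(monodromy) group is solvable. It is \emph{primitive} if it has degree $\geq 2$
and is not a composition of two coverings of smaller degree; its Galois group
is then a primitive permutation group. A composition of coverings is solvable
if and only if both factors are. As in \cite{prs}, \emph{general} means outside
a countable union of proper closed subvarieties; see Remark~\ref{open} for the
passage to a Zariski open set. We write $\sim$ for linear and $\equiv$ for
numerical equivalence.

\section{Zariski's count of branch points} \label{count}

\begin{lemma} \label{group}
Let $G \subset S_d$ be primitive and solvable, with $d \geq 5$. Then every
element $g \neq 1$ of $G$ moves more than $2+d/3$ points.
\end{lemma}

\begin{proof}
A minimal normal subgroup $A$ of $G$ is a vector space over some prime field
$\mathbb{F}_\ell$. It is transitive because $G$ is primitive, and simply
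transitive because it is abelian. So we may identify the $d$ points with $A$.
Then $G$ acts by affine maps, and the stabilizer $G_0$ of the origin is
irreducible by the minimality of $A$. The fixed points of $g$ lie in a proper
affine subspace, so $g$ moves at least $d-d/\ell$ points. This number exceeds
$2+d/3$ if $d=5$, if $d\geq 7$ is odd, and if $d \geq 16$.

There remains $d=8$. An orbit of $G_0$ consisting of at most three nonzero
vectors would span $A$. It would thus be a basis, and its sum would be a
nonzero invariant vector, which is impossible. Hence $G_0$ is transitive on the
seven nonzero vectors, and so primitive on them. By the case $d=7$, its
nontrivial elements move at least $6$ points. Since $g$ either has no fixed
point or is conjugate to such an element, it moves at least $6>2+8/3$ points.
\end{proof}

Consider the coverings $X \to W$ of degree $d$ with $r$ branch points, where
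$g(X)=7$ and $g(W)=h$. By Riemann's existence theorem they are parametrized by
finitely many algebraic families of dimension $3h-3+r$, in each of which the
Galois group is constant. The curves $X$ occurring in one family form a
constructible subset of the moduli space $\MM_7$.

\begin{prop} \label{eight}
The curves of genus $7$ that are primitive solvable coverings of degree
$d \geq 5$ of some curve lie in a countable union of subvarieties of $\MM_7$ of
dimension at most $8$.
\end{prop}

\begin{proof}
The branch divisor has degree $12-d(2h-2)$. The multiplicity of a branch point
is at least half the number of points moved by its local monodromy. By
Lemma~\ref{group} it is greater than $1+d/6$, and in particular at least $2$.
If $h=0$, the branch divisor has degree $12(1+d/6)$, so $r \leq 11$ and
$3h-3+r \leq 8$. If $h \geq 1$, then $r \leq 6-5(h-1)$ and $3h-3+r \leq 6$.
\end{proof}

\section{The curves of Debarre and Fahlaoui} \label{curves}

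Let $E$ be an elliptic curve with origin $o$. We fix the following notation.
\begin{itemize}
\item $S=E^{(2)}$ is the surface of effective divisors $(x)+(y)$ on $E$, with
canonical class $K$, and $\rho: E \times E \to S$ is the quotient map.
\item The sum map $s:S \to E$ is a $\PP^1$-bundle, with fiber $F$ over $o$.
\item $C_p=\{(p)+(y) : y \in E\}$ is a section of $s$ for every $p\in E$, and
$C=C_o$. We have $C_p \equiv C$.
\item $H=3C-K$; this is the class $5C-F$ of \cite{ps}.
\end{itemize}
Since $\rho^*C=\{o\}\times E+E\times\{o\}$ and $-\rho^*K$ is the class of the
diagonal, $C$ is ample, $-K$ is nef, and $C^2=1$, $C\cdot K=-1$, $K^2=0$. Thus
$$
H^2=15, \qquad H\cdot C=4, \qquad H \cdot F=5,
$$
and Kodaira's vanishing theorem gives
\begin{equation} \label{van}
H^1(N)=H^2(N)=H^1(-N)=0 \qquad \text{if } N \equiv aC-K,\ a \geq 1.
\end{equation}
In particular $\dim |H|=8$, by Riemann--Roch.

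The divisor $H$ is very ample. Indeed, by (\ref{van}) the systems $|H|$ and
$|H-C_p|$ cut complete series of degrees $4$ and $3$ on every elliptic curve
$C_q$. So both are free of base points, and $|H|$ embeds every $C_q$. A
subscheme of length two lying on no $C_q$ meets some $C_p$ in one reduced
point, and is separated by $C_p+|H-C_p|$.

Let $Z \in |H|$ be smooth. By adjunction $K_Z \sim 3C|_Z$, so $Z$ has genus
$7$. As $E$ runs through the Legendre family, the pairs $(E,Z)$ form an
irreducible variety $T$ of dimension $9$, open in a $\PP^8$-bundle over a
curve. Its image in $\MM_7$ is the family $\mathcal{Z}$ of \cite{ps}.

Our main tool is the family of divisors of degree four
$$
D_p=C_p|_Z \qquad (p \in E).
$$
Its total space is the scheme $Z'=\rho^{-1}(Z) \subset E\times E$. Let
$\pi:Z' \to Z$ be the restriction of $\rho$, which is finite and flat of degree
$2$, and let $u:Z' \to E$ be the first projection. Since $\rho$ maps
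$\{p\}\times E$ isomorphically onto $C_p$, the map $\pi$ identifies the scheme
$u^{-1}(p)$ with $D_p$. In particular $u$ is finite of degree $4$.

We have $h^0(S,C_p)=1$, as one sees by pulling back to $E\times E$, and
$H^1(C_p-H)=0$ by (\ref{van}). Therefore
\begin{equation} \label{rigid}
h^0(Z,D_p)=1 \qquad \text{for every } p \in E.
\end{equation}

\begin{prop} \label{moduli}
The map $T \to \MM_7$ has finite fibers.
\end{prop}

\begin{proof}
The fibers are algebraic, so it suffices to show that they are countable. Fix a
curve $X$. A point $(E,Z)$ of $T$ and an isomorphism $X \cong Z$ give a line
bundle $L=\OO_X(D_o)$ with $L^{3} \cong \omega_X$, and a homomorphism
$$
\varphi:E \to \Pic^0(X), \qquad p \mapsto \OO_X(D_p-D_o),
$$
which is nonconstant by (\ref{rigid}). There are only countably many possible
triples $(E,\varphi,L)$: the bundle $\omega_X$ has finitely many cube roots,
$\Pic^0(X)$ has countably many elliptic subgroups, and each of these is the
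target of countably many isogenies.

The triple determines the embedding $X \to S$. By (\ref{rigid}), $D_p$ is the
only effective divisor of $L \otimes \varphi(p)$, and the image of $z \in X$ is
the effective divisor of degree two on $E$ with support $\{p : z \in D_p\}$.
\end{proof}

\section{Coverings of degree at most four} \label{low}

\begin{lemma} \label{odd}
Let $Z \in |H|$ be smooth, and let $L$ be a line bundle on $Z$ with
$h^0(L)\geq 4$. Then $h^0(L(-D_p))>0$ for some $p \in E$.
\end{lemma}

\begin{proof}
The sheaf $V=u_*\pi^*L$ is a vector bundle of rank $4$ on $E$, with fiber
$H^0(L|_{D_p})$ at $p$. On the abelian surface $E\times E$ we have
$(Z')^2=2H^2=30$, so $\chi(\OO_{Z'})=-15$. Hence
$$
\deg V=\chi(V)=\chi(\pi^*L)=2\deg L-15
$$
is odd. The map $\OO_E^{\oplus 4} \to V$ defined by four independent sections
of $L$ is therefore not an isomorphism. So it has a kernel on the fiber at some
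point $p$, and this gives a nonzero section of $L$ vanishing on $D_p$.
\end{proof}

\begin{prop} \label{rational}
For every $E$, the smooth curves $Z \in |H|$ having a covering $Z \to \PP^1$ of
degree $d \leq 4$ lie in a proper closed subset of $|H|$.
\end{prop}

\begin{proof}
For $p \in E$, let
$$
\psi_p: S \to (\PP^1)^{(2)}=\PP^2
$$
be the symmetric square of the double covering $E\to\PP^1$ defined by
$|(o)+(-p)|$. It is finite, and it pulls lines back to the class
$M=C+C_{-p}\equiv 2C$. So each of its fibers is a complete intersection of two
members of $|M|$, and has length $4$. If $g$ is a function on $E$ with divisor
$(p)+(-p)-2(o)$, the function $g(x)g(y)$ on $S$ shows that $M \sim 3C-C_p$.
Hence $M|_Z \sim K_Z-D_p$. No member of $|M|$ contains $Z$, because
$M\cdot C<Z\cdot C$, and $h^0(K_Z-D_p)=3$ by (\ref{rigid}) and Riemann--Roch.
Thus the lines of $\PP^2$ cut the complete series $|K_Z-D_p|$ on $Z$.

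Let $f:Z \to \PP^1$ have degree $d \leq 4$, and let $A$ be one of its fibers.
Riemann--Roch gives $h^0(K_Z-A) \geq 8-d \geq 4$. By Lemma~\ref{odd} there are
a point $p$ and an effective divisor $B$ of degree $8-d \geq 4$ such that
$$
K_Z-D_p \sim A+B.
$$
The pencil $\{f^*(t)+B\}_{t\in\PP^1}$ is then cut by the lines through some
point $c \in \PP^2$. Its base scheme is $B=Z \cap \psi_p^{-1}(c)$. Comparing
lengths, we see that \emph{$Z$ contains the whole fiber $\psi_p^{-1}(c)$}.

Now any fiber $\Gamma$ of any $\psi_p$ has a Koszul resolution
$$
0 \to \OO_S(H-2M) \to \OO_S(H-M)^{\oplus 2} \to \mathcal{I}_\Gamma(H) \to 0 .
$$
Here $H^1(H-M)=0$ by (\ref{van}). Also $H^2(H-2M)=0$ by Serre duality, because
$K-H+2M \equiv C+2K$ has negative degree on the ample curve $C$. So
$H^1(\mathcal{I}_\Gamma(H))=0$, and the members of $|H|$ containing $\Gamma$
form a $\PP^4$. The pairs $(p,c)$ depend on three parameters. Hence the curves
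in question lie in a subvariety of dimension at most $7$ of $|H|=\PP^8$.
\end{proof}

For irrational targets we use Lefschetz's theorems on a general pencil in the
very ample system $|H|$; see \cite{lamotke} or \cite[Chapters 2 and 3]{voisin}.
Let $Z$ be a smooth member of the pencil, and let $\delta_i \in H_1(Z,\ZZ)$ be
the vanishing cycles. Then:
\begin{enumerate}
\item[(a)] the map $H_1(Z,\ZZ) \to H_1(S,\ZZ)$ is onto, and the $\delta_i$
generate its kernel;
\item[(b)] the monodromy group of the pencil is generated by the transvections
$\tau_i(\gamma)=\gamma \pm (\gamma\cdot\delta_i)\delta_i$;
\item[(c)] up to sign, the $\delta_i$ lie in a single orbit of this group.
\end{enumerate}
We identify $H_1(Z)$ with $H^1(Z)$ by Poincar\'e duality.

\begin{prop} \label{irrational}
Let $(E,Z)\in T$ be general. If $f:Z \to W$ is a covering of degree $d \geq 2$
and $g(W) \geq 1$, then $5$ divides $d$.
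\end{prop}

\begin{proof}
Each of the countably many families of coverings in Section~\ref{count}
determines a constructible subset of $T$, and we need only consider a family
for which this subset is dense. The subset then contains all but finitely many
members of a general pencil in $|H|$, for a suitable $E$. Over a finite
unramified cover of a dense open subset of the pencil, the coverings
$f:Z \to W$ can be chosen to vary in a family. So the subspace
$U=f^*H^1(W,\QQ)$ of $H^1(Z,\QQ)$ is preserved by a subgroup of finite index of
the monodromy group.

In particular a positive power of each $\tau_i$ preserves $U$. This means that
$(\gamma\cdot\delta_i)\delta_i \in U$ for all $\gamma \in U$. Thus either
$\delta_i \in U$ or $\delta_i \perp U$, and $\tau_i$ itself preserves $U$. By
(b) and (c), if one $\delta_i$ lies in $U$, then all do. That is impossible:
they span a space of dimension $14-2=12$ by (a), while $\dim U=2g(W)\leq 8$ by
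Riemann--Hurwitz. So $U$ is orthogonal to every $\delta_i$, and (a) gives
$$
f^*H^1(W,\ZZ) \subset H^1(S,\ZZ)|_Z=(s|_Z)^*H^1(E,\ZZ).
$$
The intersection form takes the value $d$ on the first lattice. All its values
on the last are multiples of $\deg (s|_Z)=H\cdot F=5$.
\end{proof}

\section{Conclusion}

\begin{thm}[Pirola--Schlesinger]
Every curve $Z$ of the family $\mathcal{Z}$ is algebraically uniformized by
radicals. The general one is not rationally uniformized by radicals.
\end{thm}

\begin{proof}
The normalization of an irreducible component of $Z'$ covers $Z$ by $\pi$, and
covers $E$ with degree at most $4$ by $u$. Since $S_4$ is solvable and $E$ is a
double covering of $\PP^1$, this proves the first assertion.

Let $Z$ be general, and suppose it has a solvable covering $Z \to \PP^1$.
Write this as a composition of primitive coverings. The first one,
$f:Z \to W$, is primitive and solvable. Since $\dim T=9$,
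Propositions~\ref{eight} and~\ref{moduli} give $\deg f \leq 4$. Then $W$ is not
rational by Proposition~\ref{rational}, and it cannot have positive genus by
Proposition~\ref{irrational}. This is a contradiction.
\end{proof}

\begin{remark} \label{open}
Like the proof in \cite{ps}, ours treats one degree at a time. A known
finiteness theorem then gives the result on a Zariski open set: the primitive
solvable coverings $X \to \PP^1$ with $g(X)=7$ have bounded degree
(\cite{neubauer}; see also \cite[Theorem 1.1]{nz}). For irrational targets the
proof of Proposition~\ref{eight} bounds the degree, since $d\leq 6$ if
$h \geq 2$ and $1+d/6<12$ if $h=1$. So the points of $T$ for which $Z$ has a
primitive solvable covering form a constructible set. We have shown that this
set misses the general point, so its closure is a proper subset of $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ah} D. Abramovich and J. Harris,
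\emph{Abelian varieties and curves in $W_d(C)$},
Compositio Math. 78 (1991), 227--238.

\bibitem{cg} C. Ciliberto and G. van der Geer,
\emph{On the Jacobian of a hyperplane section of a surface},
in Classification of irregular varieties (Trento, 1990),
Lecture Notes in Math. 1515, Springer, 1992.

\bibitem{df} O. Debarre and R. Fahlaoui,
\emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic
curves}, Compositio Math. 88 (1993), 235--249.

\bibitem{kv} B. Kadets and I. Vogt,
\emph{Subspace configurations and low degree points on curves},
arXiv:2208.01067.

\bibitem{lamotke} K. Lamotke,
\emph{The topology of complex projective varieties after S. Lefschetz},
Topology 20 (1981), 15--51.

\bibitem{nz} D. Neftin and M. E. Zieve,
\emph{Monodromy groups of indecomposable coverings of bounded genus},
arXiv:2403.17167.

\bibitem{neubauer} M. Neubauer,
\emph{On monodromy groups of fixed genus},
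J. Algebra 153 (1992), 215--261.

\bibitem{prs} G. P. Pirola, C. Rizzi and E. Schlesinger,
\emph{A new curve algebraically but not rationally uniformized by radicals},
Asian J. Math. 18 (2014), 127--142.

\bibitem{ps} G. P. Pirola and E. Schlesinger,
\emph{A curve algebraically but not rationally uniformized by radicals},
J. Algebra 289 (2005); arXiv:math/0407194.

\bibitem{voisin} C. Voisin,
\emph{Hodge theory and complex algebraic geometry II},
Cambridge University Press, 2003.

\bibitem{zariski} O. Zariski,
\emph{Sull'impossibilit\`a di risolvere parametricamente per radicali
un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali},
Atti Accad. Naz. Lincei Rend. (6) 3 (1926), 660--666.

\end{thebibliography}

\end{document}
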